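\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Net}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\Mon}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Rec}{\overline{\operatorname{Rec}}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Stop}{Stop}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lvl}{lvl}
\DeclareMathOperator{\cpt}{cap}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\m}{\mathbf m}
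\newcommand{\n}{\mathbf n}
\newcommand{\q}{\mathbf q}
\newcommand{\s}{\mathbf s}
\newcommand{\w}{\mathbf w}
\newcommand{\kk}{\mathbf k}
\newcommand{\rr}{\mathbf r}
\newcommand{\vv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}

\begin{document}

\title[The torsion group of an abelian network]{Nonhalting abelian networks. A short construction of the torsion group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An abelian network is a system of automata that exchange letters, and for which the order of processing does not matter. Chan and Levine attached a torsion group to every finite, locally irreducible abelian network, and proved that it acts freely on the invertible recurrent components of the trajectory digraph. We give a short, self-contained proof of their theorem. We embed the recurrent components in the group $\Z^A/(I-P)K$ so that adding input becomes translation. The main observation is that the letters which one recurrent component processes forever can be processed forever in every other one. The only outside tool is Dickson's lemma: the proof needs no Perron--Frobenius theory, no classification of letters, and no general theory of monoid actions. The embedding also yields short proofs of the refinements for halting and for critical networks.
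\end{abstract}

\maketitle

\section{Introduction}

An \emph{abelian network} places an automaton at each vertex of a digraph. The automata send letters to one another, subject to a commutativity rule recalled in \S\ref{ss.networks}.

\subsection{Background}

Bond and Levine \cite{BL1,BL2,BL3} studied the networks that halt on all inputs. Such a network has a critical group, which acts on its recurrent states and is isomorphic to
\[ \G:=\Z^A/(I-P)K . \]
Here $A$ is the alphabet, $P$ is the production matrix, and $K$ is the total kernel. The formula for $\G$ makes sense whether or not the network halts, and Chan and Levine \cite{CL} found its meaning in general.

\subsection{The torsion group}

The legal moves of a network $\Net$ form its \emph{trajectory digraph}. Adding input moves the recurrent components of this digraph to one another, and these maps form the \emph{shift monoid} $\Mon$. The \emph{torsion group} $\Tor(\Net)$ is the torsion subgroup of the Grothendieck group of $\Mon$. Full definitions are in \S\ref{ss.components}. Our aim is a simpler proof of the main theorem of \cite{CL}.

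\begin{theorem}[{\cite[Theorems 1.1 and 4.21]{CL}}]\label{t.main}
Let $\Net$ be a finite, locally irreducible abelian network.
\begin{enumerate}
\item The shift map $\phi:\N^A\to\Mon$ induces an isomorphism from $\G$ onto the Grothendieck group of $\Mon$.
\item The set of invertible recurrent components is nonempty. The group $\Tor(\Net)$ is finite, and its action on this set is well defined and free.
\end{enumerate}
\end{theorem}

Nothing is assumed about the connectivity or the spectral radius of $P$.

\subsection{Proof ideas}

Every component has a natural class in $\G$. The theorem follows quickly from two facts: recurrent components exist, and distinct ones have distinct classes. For sandpiles with a sink the second fact is classical \cite{HLM}. For chip-firing and rotor-routing on strongly connected digraphs, it is due to Hujter, Kiss and T\'othm\'er\'esz \cite{HKT} and to T\'othm\'er\'esz \cite{Tot}.

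The general case is \cite[Proposition 4.9]{CL}. Its proof applies Perron--Frobenius theory to each strong component of $P$ and sorts the letters into subcritical, critical and supercritical ones. It then builds ``extendable vectors'', uses them to replace each infinite walk by a ``strongly diverse'' one, and ends with a diagram chase. A chapter on monoid actions turns the result into a group action.

We work with the given walks instead. After lifting to the lattice $\Z^A$ of letter counts, two components coincide as soon as each has a point below a point of the other. To find such points, we extract a period from the future of one walk and repeat it in the \emph{other} component. The letters in this period have counts tending to $+\infty$ there. Each remaining letter occurs infinitely often in the past of the first walk, so its count tends to $-\infty$ in the first component. This gives the required inequality. Existence comes from a single run of the network and a rounding step. The group action is then just translation in $\G$.

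Three ingredients are borrowed, and each is reproved here. Lemma~\ref{l.join} is the removal lemma \cite[Lemma 4.2]{CL} written in coordinates. It descends from \cite{BLS,BjL}, and closure of letter counts under maxima is also familiar for persistent Petri nets \cite{LR}. Lemma~\ref{l.amp} is the standard use of Dickson's lemma behind the amplifiers of \cite[\S5]{BL2}; see also \cite{KM} and \cite[Lemma 4.16]{CL}. The device of repeating one execution forwards or backwards appears in \cite[Lemma 4.11]{CL}.

Section~\ref{s.review} gives the definitions, and Section~\ref{s.torsion} proves Theorem~\ref{t.main}. Section~\ref{s.trans}, which that proof does not need, deduces the results of \cite{CL} on the torsion group of halting and critical networks.

\subsection{Summary of notation}

We write $\N=\{0,1,2,\dots\}$. The indicator vector of $S\subseteq A$ is $\one_S$, with $\one:=\one_A$ and $\one_a:=\one_{\{a\}}$. Inequalities between vectors are coordinatewise, and $\m\vee\n$ is the coordinatewise maximum. The \emph{count} of a word is the vector in $\N^A$ recording how often each letter occurs. The class of $\z\in\Z^A$ in $\G$ is $[\z]$.

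\section{Review of abelian networks}\label{s.review}

The material in \S\S\ref{ss.networks}--\ref{ss.production} comes from \cite{BL1,BL2}, and the definitions in \S\ref{ss.components} come from \cite{CL}.

\subsection{Configurations and executions}\label{ss.networks}

A finite abelian network has a finite nonempty alphabet $A$ and a finite nonempty state space $Q$. Each $a\in A$ has a transition map $t_a:Q\to Q$ and an output map $M_a:Q\to\N^A$. A \emph{configuration} $\x.\q$ consists of an \emph{input} $\x\in\Z^A$ and a state $\q\in Q$. Processing the letter $a$ is the map
\[ \pi_a(\x.\q):=(\x+M_a(\q)-\one_a).t_a\q . \]
The abelian axioms say that the maps $\pi_a$ commute, and we need nothing else from them. Thus the effect of a word depends only on its count $\n$, and has the form
\[ \pi_\n(\x.\q)=(\x+M_\n(\q)-\n).t_\n\q,
\qquad M_{\m+\n}(\q)=M_\m(\q)+M_\n(t_\m\q). \]
In particular $M_\n(\q)$ is nondecreasing in $\n$.

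The letter $a$ is \emph{legal} for $\x.\q$ if $\x(a)\ge1$. A \emph{legal execution} is a finite or infinite word in which each letter is legal when its turn comes. A legal execution stays legal if we increase the input. A legal move can lower a coordinate of the input only if that coordinate is positive, and then only by one.

We assume throughout that $\Net$ is \emph{locally irreducible}: for all $\q,\q'\in Q$ there are $\n,\n'\in\N^A$ with $t_\n\q=t_{\n'}\q'$.

\subsection{The total kernel and the production matrix}\label{ss.production}

Fix $d\ge1$ such that every $t_a^d$ is idempotent. Then $t_{d\one}$ is the minimal idempotent of the monoid generated by the $t_a$. Its image $\Loc$ is the set of \emph{locally recurrent} states. Put
\[ \Omega:=\Z^A\times\Loc . \]
Note that $\pi_\n$ sends every configuration into $\Omega$ when $\n\ge d\one$.

Each $t_a$ preserves $\Loc$, and $t_a^d$ is the identity there. So $t$ and $\pi$ extend to actions of the group $\Z^A$ on $\Loc$ and on $\Omega$. The \emph{total kernel} $K\supseteq d\Z^A$ is the kernel of the action on $\Loc$. This action is transitive by local irreducibility, so $K$ is the stabilizer of each locally recurrent state.

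Let $\kk\in K\cap\N^A$ and $\q\in\Loc$. Expanding $M_{\kk+\n}(\q)$ in two ways gives $M_\kk(\q)=M_\kk(t_\n\q)$. Hence $M_\kk(\q)$ is independent of $\q$ and additive in $\kk$. The \emph{production matrix} is the nonnegative rational matrix $P$ with $M_\kk(\q)=P\kk$. Put $L:=I-P$. Since $K\cap\N^A$ generates $K$,
\begin{equation}\label{e.period}
\pi_\kk(\x.\q)=(\x-L\kk).\q\qquad(\kk\in K,\ \x.\q\in\Omega).
\end{equation}

\subsection{Recurrent components and the shift monoid}\label{ss.components}

The \emph{trajectory digraph} has an edge labeled $a$ from each configuration $c$ to $\pi_a(c)$, provided that $a$ is legal for $c$. A \emph{component} is a weakly connected component of this digraph.

\begin{definition}[Recurrent component]
A directed walk that is infinite forwards, backwards, or both is \emph{diverse} if every letter labels infinitely many of its steps. A component is \emph{recurrent} if it contains a diverse walk. The set of recurrent components is $\Rec$.
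\end{definition}

Adding $\n\in\N^A$ to the input sends edges to edges and preserves labels. So it induces a \emph{shift} on components, which restricts to a map $\phi(\n):\Rec\to\Rec$. The \emph{shift monoid} is $\Mon:=\phi(\N^A)$. Its Grothendieck group consists of the formal differences $\phi(\n)-\phi(\n')$, and $\Tor(\Net)$ is the torsion subgroup of that group.

\begin{definition}[Invertible recurrent component]\label{d.inv}
A component $C\in\Rec$ is \emph{invertible} if, whenever $g=\phi(\n)-\phi(\n')$ lies in $\Tor(\Net)$, there is $C'\in\Rec$ with
\begin{equation}\label{e.action}
\phi(\n)C=\phi(\n')C'.
\end{equation}
The set of invertible recurrent components is $\Rec^\times$. The action in Theorem~\ref{t.main} is $g\cdot C:=C'$.
\end{definition}

\section{The torsion group of an abelian network}\label{s.torsion}

\subsection{The class of a component}

Fix $\q_0\in\Loc$. Every $\Z^A$-orbit in $\Omega$ contains a configuration $\x.\q_0$. By \eqref{e.period}, the configurations $\x.\q_0$ and $\y.\q_0$ share an orbit if and only if $\x-\y\in LK$. Setting $\delta:=[\x]$ on the orbit of $\x.\q_0$ therefore defines a surjection $\delta:\Omega\to\G$ whose fibers are the orbits.

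Extend it to all configurations by $\delta(c):=\delta(\pi_{d\one}c)$. Then $\delta(\pi_ac)=\delta(c)$ for all $a$, so each component $C$ has a class $\delta(C)$. Adding input commutes with $\pi$, so
\begin{equation}\label{e.shift}
\delta((\x+\z).\q)=\delta(\x.\q)+[\z]\qquad(\z\in\Z^A).
\end{equation}

The following is the main result of this section.

\begin{theorem}[Embedding]\label{t.embed}
The set $\Rec$ is nonempty, and $\delta:\Rec\to\G$ is injective.
\end{theorem}

We prove injectivity in \S\ref{ss.unique} and nonemptiness in \S\ref{ss.exist}.

\subsection{The join lemma}

Fix a \emph{base} configuration $c$. By a \emph{point} we mean a vector in $\Z^A$ if $c\in\Omega$, and a vector in $\N^A$ otherwise. Thus $\pi_\n(c)$ is defined for every point $\n$. Write $\m\to\n$ if some legal execution for $\pi_\m(c)$ has count $\n-\m$. Let $\sim$ be the equivalence relation generated by $\to$, and call its classes \emph{sheets}. The map $\n\mapsto\pi_\n(c)$ sends each sheet into a single component, and we say that the sheet lies \emph{over} that component.

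\begin{lemma}[Join lemma]\label{l.join}
If $\m\to\n$, then $\m\vee\z\to\n\vee\z$ for every point $\z$. In particular,
\begin{equation}\label{e.tail}
\m\to\n\quad\text{and}\quad\m\le\z\le\n\qquad\text{imply}\qquad\z\to\n .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat one step $\n=\m+\one_a$. If $\z(a)>\m(a)$, the two joins are equal. Otherwise they differ by $\one_a$, and $\m\vee\z$ is reached from $\m$ by processing letters other than $a$. This consumes no $a$, so $a$ is still legal.
\end{proof}

Taking $\m=\zero$ shows that any two legal executions for $c$ can be continued to a common endpoint. So two configurations lie in one component exactly when legal executions lead from them to a common configuration, which is how components are defined in \cite{CL}.

\begin{corollary}[Crossing]\label{c.cross}
If each of two sheets has a point below a point of the other, then the sheets are equal.
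\end{corollary}

\begin{proof}
Let $\m\sim\n$ and $\m'\sim\n'$, with $\m\le\n'$ and $\m'\le\n$. By Lemma~\ref{l.join}, joining with a fixed point of the lattice preserves $\sim$. Hence
\[ \n=\n\vee\m'\sim\m\vee\m'\sim\m\vee\n'=\n'.\qedhere \]
\end{proof}

\subsection{Uniqueness of recurrent components}\label{ss.unique}

Call $\w\in K\cap\N^A$ \emph{amplifying} if $P\w\ge\w$. We allow $\w=\zero$. By \eqref{e.period}, applying $\pi_\w$ in $\Omega$ keeps the state and can only increase the input. So for a base in $\Omega$ and an amplifying $\w$,
\begin{equation}\label{e.repeat}
\n\to\n+\w\qquad\text{implies}\qquad\n\to\n+\w\to\n+2\w\to\cdots .
\end{equation}

We use Dickson's lemma \cite{Dic}: if a sequence $\x_1,\x_2,\dots$ in $\Z^A$ is bounded below, then $\x_i\le\x_j$ for some $i<j$.

\begin{lemma}\label{l.amp}
Take a legal execution for a configuration in $\Omega$. The set $T$ of letters that occur in it infinitely often is the support of an amplifying vector.
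\end{lemma}

\begin{proof}
If $T$ is empty, take $\zero$. Otherwise discard a prefix containing all occurrences of letters outside $T$. Cut the rest into finite blocks, each containing every letter of $T$. The inputs at the cuts are bounded below, and infinitely many cuts have the same state $\q$. So there are two cuts, $\x.\q$ and later $\y.\q$, with $\x\le\y$. The count $\w$ between them has support $T$. It fixes $\q$, so it lies in $K$, and $P\w-\w=\y-\x\ge\zero$.
\end{proof}

\begin{lemma}[Lifting]\label{l.lift}
Let $C\in\Rec$, and take a base $c\in\Omega$ with $\delta(c)=\delta(C)$. Some sheet $X$ over $C$ has the following properties.
\begin{enumerate}
\item There are a point $\z$ and an amplifying vector $\w$ such that $\z-j\one_S\in X$ for all $j\ge0$, where $S=A\setminus\supp(\w)$.
\item For every $\w'\in\N^A$ there is $\n\in X$ with $\n\to\n+\w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
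On a diverse walk in $C$, choose a configuration preceded by at least $d$ occurrences of each letter. It lies in $\Omega$, hence in the orbit of $c$. Moving the base within its orbit only translates the lattice, so we may assume that this configuration is $c$. Let $X$ be the sheet of $\zero$. Let $T$ be the set of letters that occur infinitely often after $c$, and put $S:=A\setminus T$.

(i) By Lemma~\ref{l.amp}, it suffices to show that $-j\one_S\to\zero$ for all $j\ge0$. Every letter of $S$ occurs infinitely often before $c$. So the walk has an earlier configuration $b$ such that the count $\m$ from $b$ to $c$ is at least $d\one+j\one_S$. With base $b$ we have $\zero\to\m$, and hence $\m-j\one_S\to\m$ by \eqref{e.tail}. The configuration $\pi_{\m-j\one_S}(b)$ lies in $\Omega$ and is sent to $c$ by $\pi_{j\one_S}$, so it equals $\pi_{-j\one_S}(c)$. Thus $-j\one_S\to\zero$ with base $c$.

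(ii) Follow the walk from $c$ until its count $\m$ is at least $\w'$ on $T$. For large $j$ we have $-j\one_S\le\m-\w'\le\m$ and $-j\one_S\to\zero\to\m$. Hence $\m-\w'\to\m$ by \eqref{e.tail}, and we take $\n:=\m-\w'$.
\end{proof}

\begin{proof}[Proof of injectivity in Theorem~\ref{t.embed}]
Let $C,C'\in\Rec$ have the same class. Choose a base in $\Omega$ of that class, and let $X,X'$ be the sheets given by Lemma~\ref{l.lift}. Part (i) for $X$ provides $\z$, $\w$ and $S$. Part (ii) for $X'$, applied to this same $\w$, provides $\n\in X'$ with $\n\to\n+\w$. By \eqref{e.repeat},
\[ \z-j\one_S\in X\quad\text{and}\quad\n+j\w\in X'\qquad\text{for all }j\ge0 . \]
Since $\one_S+\w\ge\one$, the first point is below the second for large $j$. By symmetry, $X'$ also has a point below a point of $X$. So $X=X'$ by Corollary~\ref{c.cross}, and therefore $C=C'$.
\end{proof}

\subsection{Existence of recurrent components}\label{ss.exist}

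The next lemma completes the proof of Theorem~\ref{t.embed}.

\begin{lemma}\label{l.exist}
Let $\q\in\Loc$. If all entries of $\x$ are large enough, then the component of $\x.\q$ is recurrent.
\end{lemma}

\begin{proof}
Start from $(d\one).\q$ and sweep through the alphabet again and again, processing each letter once if it is legal. This gives a finite or infinite legal execution $\omega$. Let $S$ be the set of letters that occur only finitely often in $\omega$, and let $\n$ be the count of a finite prefix containing all their occurrences. No letter of $S$ is legal after this prefix, since it would stay legal until a sweep processed it. Thus
\[ d+M_\n(\q)(a)\le\n(a)\qquad(a\in S). \]
Define $\vv(a):=d\lfloor\n(a)/d\rfloor$ for $a\in S$, and $\vv(a):=0$ otherwise. Then $\vv\in K$ and $\zero\le\vv\le\n$, so
\[ 0\le(P\vv)(a)=M_\vv(\q)(a)\le M_\n(\q)(a)\le\n(a)-d<\vv(a)\qquad(a\in S). \]
Hence $\vv$ has support $S$, and $L\vv$ is positive on $S$.

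Now let $\x\ge d\one+P\vv$. For $j\ge1$, on the set $S$ we have
\[ \x+jL\vv\ \ge\ P\vv+L\vv\ =\ \vv . \]
So any word of count $\vv$ is legal for $(\x+jL\vv).\q$. By \eqref{e.period}, it leads to $(\x+(j-1)L\vv).\q$. These executions form a walk into $\x.\q$ that uses each letter of $S$ infinitely often. Continue the walk by $\omega$, which is legal because $\x\ge d\one$. The resulting walk is diverse.
\end{proof}

\subsection{Construction of the group action}\label{ss.action}

Write $R:=\delta(\Rec)$. Let $\G^+$ be the image of $\N^A$ in $\G$, and let $H$ be the torsion subgroup of $\G$.

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Theorem~\ref{t.embed} and \eqref{e.shift}, we may identify $\Rec$ with the nonempty set $R\subseteq\G$, and $\phi(\n)$ with translation by $[\n]$. In particular $R+\G^+\subseteq R$.

(i) Two translations agree on a nonempty set only if they are equal. So $\phi(\n)\mapsto[\n]$ is an isomorphism $\Mon\to\G^+$. The Grothendieck group of a submonoid of an abelian group is the subgroup it generates, and $\G^+$ generates $\G$.

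(ii) By (i) we have $\Tor(\Net)=H$, which is finite because $\G$ is finitely generated. Equation \eqref{e.action} now reads $\delta(C')=\delta(C)+g$. Hence
\begin{equation}\label{e.inv}
\Rec^\times=\{C\in\Rec:\delta(C)+H\subseteq R\},
\end{equation}
and $H$ acts on this union of cosets by translation. This action is well defined and free. Finally, represent the elements of $H$ by vectors $\z_1,\dots,\z_k$, and choose $\n\in\N^A$ with $\n+\z_i\ge\zero$ for all $i$. Then $[\n]+H\subseteq\G^+$, so $\phi(\n)C$ is invertible for every $C\in\Rec$.
\end{proof}

\section{When is the action transitive?}\label{s.trans}

We keep the identifications of \S\ref{ss.action}.

\begin{corollary}\label{c.trans}
The action of $\Tor(\Net)$ on $\Rec^\times$ is transitive if and only if $I-P$ is nonsingular. In that case $R=\G$ and $\Rec^\times=\Rec$.
\end{corollary}

\begin{proof}
If $L$ is nonsingular, then $\G$ is finite, so $\G^+=\G=H$ and $R=\G$. Otherwise $\G$ is infinite, and hence so is $\G^+$. The set \eqref{e.inv} is nonempty and closed under adding $\G^+$, so it is infinite, while $H$ is finite.
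\end{proof}

A configuration $\x.\q$ is \emph{stable} if $\x\le\zero$. A configuration \emph{halts} if a legal execution leads from it to a stable one.

\subsection{Halting networks}

Suppose that every configuration halts. By the remark after Lemma~\ref{l.join}, each component then contains exactly one stable configuration. Identify $\q\in Q$ with the component of $\zero.\q$. Then $Q$ is the set of components that contain a nonnegative input, so it is closed under shifts. It contains $\Rec$, because the input is nonnegative once every letter has been processed legally.

The shifts act on $Q$ through a finite monoid $\F$. Let $e$ be its minimal idempotent. In \cite{BL3}, the \emph{critical group} is $e\F$ and the set of \emph{recurrent states} is $eQ$.

\begin{corollary}[{\cite[Theorem 4.28]{CL}}]
We have $eQ=\Rec=\Rec^\times$, and restriction to this set is an isomorphism $e\F\to\Mon=\Tor(\Net)$.
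\end{corollary}

\begin{proof}
As in \S\ref{ss.production}, $e$ is the shift by $N\one$ for infinitely many $N$. For $N\geq d$ we can legally process $d\one$ from $(N\one).\q$, reaching a configuration in $\Omega$ with input at least $(N-d)\one$. So $eQ\subseteq\Rec$ by Lemma~\ref{l.exist}. On $\Rec$, the map $e$ is an idempotent translation, hence the identity. Thus $eQ=\Rec$.

An element of $e\F$ is determined by its restriction to $eQ$, and these restrictions are exactly the elements of $\Mon$. In particular $\Mon\cong\G^+$ is finite. So $\G^+=\G=H$, and $\Rec^\times=\Rec$ by \eqref{e.inv}.
\end{proof}

\subsection{Critical networks}

Suppose now that $\Net$ is strongly connected and critical, meaning that $P$ is irreducible with spectral radius $1$. Only here do we use the Perron--Frobenius theorem \cite[Chapter 2]{BP}: the eigenvalue $1$ of $P$ is simple and has positive left and right eigenvectors. As $P$ is rational, we may choose a positive $\rr\in K$ with $L\rr=\zero$, and a positive integer vector $\s$ with coprime entries and $\s^\top L=\zero$.

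Following \cite{CL}, define \emph{capacity} and \emph{level} by
\begin{gather*}
\cpt(\x.\q):=\sup\{\s^\top\z:\z\in\Z^A,\ (\x+\z).\q\text{ halts}\},\\
\lvl(c):=\max_{\q\in Q}\cpt(\zero.\q)-\cpt(c).
\end{gather*}
Let $\Stop\subseteq\N$ be the set of nonnegative levels of stable configurations in $\Omega$. We show below that the configurations of $\Omega$ in a recurrent component all have the same level. Let $\Rec(m)$ be the set of recurrent components of level $m$.

\begin{theorem}[{\cite[Theorems 1.2 and 5.25]{CL}}]\label{t.critical}
Let $\Net$ be strongly connected and critical.
\begin{enumerate}
\item $\Tor(\Net)\cong\{\z\in\Z^A:\s^\top\z=0\}/(I-P)K$.
\item The set $\Stop$ is finite, and $\Rec^\times=\bigsqcup_{m\in\N\setminus\Stop}\Rec(m)$.
\item For $m\in\N\setminus\Stop$, the action of $\Tor(\Net)$ on $\Rec(m)$ is free and transitive.
\end{enumerate}
\end{theorem}

The proof rests on a description of $R$.

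\begin{lemma}\label{l.halts}
A configuration $c\in\Omega$ halts if and only if $\delta(c)\notin R$.
\end{lemma}

\begin{proof}
Suppose that $c$ does not halt, so that it has an infinite legal execution. By Lemma~\ref{l.amp}, the letters occurring infinitely often form the support of some $\w\ne\zero$ with $L\w\le\zero$. Since $\s^\top L\w=0$, we have $L\w=\zero$. So $\w$ is a multiple of $\rr$ and has support $A$. The execution is therefore diverse, and $\delta(c)\in R$.

Conversely, let $\delta(c)\in R$ and take $c$ as base. Lemma~\ref{l.lift}(ii) gives a point with $\n\to\n+\rr$. As $\pi_\rr$ is the identity on $\Omega$, we get $\n-j\rr\to\n+j\rr$ for all $j\ge0$. For any point $\z$, \eqref{e.tail} gives $\z\to\n+j\rr\ne\z$ when $j$ is large. So no $\pi_\z(c)$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.critical}]
The map $\sigma[\z]:=\s^\top\z$ is a surjective homomorphism $\G\to\Z$. Since $L$ has rank $|A|-1$, the group $\G$ has rank one. So $\ker\sigma=H$, which is (i).

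By \eqref{e.shift}, the function $\sigma\delta$ is bounded above on stable configurations, and hence on halting ones. So all capacities are finite. By Lemma~\ref{l.halts} and \eqref{e.shift},
\[ \cpt(c)=\max_{g\in\G\setminus R}\sigma(g)-\sigma\delta(c)\qquad(c\in\Omega). \]
Thus $\lvl-\sigma\delta$ is constant on $\Omega$, and $\Stop$ is finite. Moreover, for each $m\in\Z$ there is a coset $\G_m$ of $H$ such that $c\in\Omega$ has level $m$ exactly when $\delta(c)\in\G_m$. In particular $\Rec(m)=R\cap\G_m$.

A recurrent component contains some $\x.\q\in\Omega$ with $\x\ge\zero$. Its level is nonnegative, because $\cpt(\x.\q)\le\cpt(\zero.\q)$. For $m\ge0$, Lemma~\ref{l.halts} shows that $\G_m\subseteq R$ if and only if no configuration of level $m$ in $\Omega$ halts. Moves in $\Omega$ preserve the level, so this is equivalent to $m\notin\Stop$. Now (ii) follows from \eqref{e.inv}. For (iii), note that $\Rec(m)=\G_m$ is a single coset of $H$.
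\end{proof}

\section{Concluding remarks}

The recurrent components and their shifts are completely described by the subset $R\subseteq\G$. Corollary~\ref{c.trans} and Lemma~\ref{l.halts} identify this subset in two cases.

\begin{question}
Describe $R$ when $1$ is an eigenvalue of $P$ but the network is not both strongly connected and critical.
\end{question}

\end{document}
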